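\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathfrak X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cKb}{\overline{\mathcal K}}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\del}{\partial}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Bailey determined when a regular Poisson structure with a transverse complex structure comes from a generalized complex structure. We solve this problem without assuming regularity, so that the type may change in any way, and we classify the solutions up to $B$-transform. The answer consists of two local conditions, both vacuous in the regular case, and the vanishing of a class which extends Bailey's. On a connected manifold where the Poisson structure is nondegenerate at some point, all three hold automatically, and generalized complex structures up to $B$-transform correspond bijectively to transverse complex structures. If the manifold is also compact, there are only finitely many. Examples show that the singular case has obstructions of its own. In one of them, on a compact manifold, the data are generalized complex near each point and on the whole regular locus, but not globally.
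\end{abstract}

\title{Singular symplectic foliations and generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A generalized complex structure has an underlying Poisson structure $P$, and a complex structure $I$ transverse to the symplectic leaves. Which pairs $(P,I)$ arise in this way? For regular $P$, Bailey \cite[Theorem 3.8]{B} showed that the only obstruction is a class of degree four in a truncated de Rham complex $\Omega_T^\bullet$. His construction starts from a distribution complementary to the leaves. No such distribution exists where the type changes, and type change is responsible for many of the most interesting examples.

We answer the question for every smooth Poisson structure. We take $I$ to be a complex structure on the module of vector fields modulo the image of $P$. The leafwise symplectic form $\omega$ then has a \emph{polar part} along the singular leaves. Our main result, Theorem \ref{main}, says that $(P,I)$ is generalized complex if and only if $P$ is real analytic in suitable local coordinates, the polar part is holomorphic, and a class in $H^4(\Omega_T)$ vanishes. The solutions, up to $B$-transform, form an affine space over $H^3(\Omega_T)$. Most of the work goes into a step which is linear algebra in the regular case: the existence and uniqueness of an \emph{almost} generalized complex structure inducing $(P,I)$. In general this is a division problem for smooth functions.

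The closest earlier results with type change are those of Cavalcanti and Gualtieri \cite[Theorem 3.7]{CG} and of Cavalcanti, Klaasse and Witte \cite{CKW}. They recover a generically symplectic structure from its Poisson structure and a coorientation, provided that the anticanonical section vanishes transversely or with normal crossings. Section \ref{generic} treats the generically symplectic case with no condition on the degeneracy. For general structures, Bailey and Gualtieri \cite{BG2} and Qin \cite{Qin} give equivalent descriptions by holomorphic symplectic structures on a groupoid or a stack. Those descriptions retain the whole generalized complex structure, whereas we start from $(P,I)$ alone and ask whether the rest exists.

\subsection*{Summary}

\subsubsection*{Section \ref{background}}
We define transverse complex structures for singular Poisson structures, and state the results that we take from the literature.

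\subsubsection*{Section \ref{problem}}
We restate the problem in terms of coupling forms, which may now have poles, and define the polar part.

\subsubsection*{Section \ref{separation}}
We show that holomorphic and antiholomorphic singularities can be separated. It follows that $(P,I)$ determines an almost generalized complex structure up to $B$-transform, if $P$ is locally analytic or almost regular (Theorem \ref{almost}).

\subsubsection*{Section \ref{integrability}}
We construct the obstruction class, prove the main theorem, and compute two examples.

\subsubsection*{Section \ref{generic}}
We show that there is no obstruction in the generically symplectic case (Theorem \ref{bijection}), prove finiteness, and give a criterion in terms of the poles of $P^{-1}$.

\section{Transverse complex structures and type change}\label{background}

\begin{notn}
Throughout, $M$ is a smooth manifold of dimension $m$. We write $\X$ and $\Omega^\bullet$ for its real vector fields and forms, and a subscript $\C$ denotes complexification. A Poisson structure is regarded as a map $P:T^*M\to TM$. We put
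$$\cS=P(\Omega^1),\qquad \cN=\X/\cS.$$
\end{notn}

\subsection{Singular transversely holomorphic foliations}

As in \cite{AZ}, we regard the module $\cS$ as the symplectic foliation.

\begin{defn}\label{transverse}
A \emph{transverse complex structure} for $P$ is a $C^\infty(M)$-linear map $I:\cN\to\cN$ with $I^2=-1$, such that the preimage $\cK\subset\X_\C$ of its $-i$-eigenspace is closed under the Lie bracket.
\end{defn}

Equivalently, it is an involutive submodule $\cK$ with $\cK+\cKb=\X_\C$ and $\cK\cap\cKb=\cS_\C$. For regular $P$ this is the definition in \cite{B}.

Since $\X$ is a projective module, $I$ lifts to an endomorphism $A$ of $TM$. Fix a lift, and put $p=\frac12(1+iA)$ and $q=\frac12(1-iA)$. These need not be projections, but they satisfy
\begin{equation}\label{pq}
p+q=1,\qquad p\X_\C\subset\cK,\qquad q\cK\subset\cS_\C,
\end{equation}
and the conjugate relations. In particular $\cK=\cS_\C+p\X_\C$. Thus $\cS$ and $\cK$ are images of bundle maps; they restrict to open sets, and membership in them is a local condition. At each point, $A$ induces a complex structure $I_x$ on $T_xM/P(T_x^*M)$.

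\begin{lem}\label{acs}
Near any point there is an almost complex structure whose vector fields of type $(0,1)$ lie in $\cK$.
\end{lem}

\begin{proof}
The space $P(T_x^*M)$ has even dimension, so it is preserved by some complex structure on $T_xM$ inducing $I_x$. The $(0,1)$-vectors of this structure are values of elements of $\cK$. Choose elements giving a basis. Together with their conjugates, they form a frame near $x$.
\end{proof}

\begin{defn}
$P$ is \emph{locally analytic} if each point lies in a smooth chart in which $P$ has real analytic coefficients. No compatibility between the charts, or with $I$, is required. Following \cite[Theorem B]{AZ}, $P$ is \emph{almost regular} if there is a subbundle $D\subset TM$ which equals the image of $P$ on a dense open set.
\end{defn}

\subsection{Generalized complex structures}

Our reference is \cite{G}. An almost generalized complex structure is an orthogonal complex structure $J$ on $TM\oplus T^*M$. Its $+i$-eigenbundle $L$ is the annihilator of a pure spinor line $\kappa$. Given a closed real $3$-form $H$, we say that $J$ is \emph{$H$-integrable} if each local generator $\rho$ of $\kappa$ satisfies $d\rho+H\wedge\rho=\iota_X\rho+\xi\wedge\rho$ for some $X$ and $\xi$. This is equivalent to the vanishing of a tensor, so it can be tested on a dense open set. A \emph{generalized complex structure} is such a pair $(J,H)$. The \emph{$B$-transform} by a real $2$-form $B$, which need not be closed, replaces $\kappa$ by $e^B\wedge\kappa$ and $H$ by $H-dB$.

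Let $\mathrm{pr}$ be the projection to $TM$. We say that $J$ \emph{induces} $(P,I)$ if
$$P=-\mathrm{pr}\circ J|_{T^*M},\qquad \cK=\mathrm{pr}\,\Gamma(L).$$
The right-hand sides are unchanged by $B$-transforms.

Every generalized complex structure induces such a pair. Indeed, $P$ is Poisson and $\cK$ is involutive by integrability, and clearly $\cK+\cKb=\X_\C$. For a $1$-form $\alpha$, the section $J\alpha+i\alpha$ of $L$ projects to $-P\alpha$, so $\cS\subset\cK\cap\cKb$. Conversely, if $X+\xi\in\Gamma(L)$ and $X+\xi'\in\Gamma(\bar L)$, then $2iX=-P(\xi-\xi')$.

\begin{example}\label{holomorphic}
A holomorphic Poisson structure $\pi$ gives a generalized complex structure with $H=0$, for which
$$P=2i(\pi-\bar\pi),\qquad \cK=\pi(\Omega^{1,0})\oplus\X^{0,1}.$$
Take $\pi=z^2\del_z\wedge\del_w$ on $\C^3$. The diffeomorphism $(z,w,u)\mapsto(z,w+z\bar u,u)$ preserves $P$ and the family of pointwise structures $I_x$. However, it takes $\del_{\bar u}$ to $\del_{\bar u}+z\del_w\notin\cK$. So $P$ and the $I_x$ do not determine $J$ up to $B$-transform, even locally. This is the reason for using modules in Definition \ref{transverse}.
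\end{example}

\subsection{Results from the literature}

\begin{thm}[Bailey \cite{Bloc}]\label{normal form}
Near any point, a generalized complex structure is equivalent, by a diffeomorphism and a $B$-transform, to the product of a symplectic structure and a holomorphic Poisson structure. In particular, $P$ is locally analytic.
\end{thm}

\begin{thm}[Malgrange; see {\cite[Chap.~VI]{M}, \cite[Chap.~VI]{T}}]\label{malgrange}
Let $G$ be a matrix of real analytic functions, and $b$ a vector of smooth functions, on an open subset of $\R^m$. If $Gy=b$ has a formal power series solution at every point, then it has a smooth solution.
\end{thm}

Complex values are allowed, as one sees by taking real and imaginary parts. Theorem \ref{malgrange} has been used in generalized complex geometry before, in \cite{BG1} and \cite{CKW}. We also need two standard facts about smooth almost complex manifolds.

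\subsubsection*{Holomorphic discs}
Given a nonzero tangent vector $v$ at $x$, there are coordinates $(z,t)\in\C\times\R^{m-2}$ centred at $x$ in which every disc $z\mapsto(z,t)$ is pseudoholomorphic, and the disc $t=0$ is tangent to $v$. This is the existence theorem of Nijenhuis and Woolf, with parameters \cite{NW,S}. (After rescaling, one perturbs a family of parallel discs by the implicit function theorem.)

\subsubsection*{Unique continuation}
Suppose that $f=(f_1,\dots,f_k)$ satisfies $\bar\del f_a=\sum_b f_b\alpha_{ab}$ for smooth forms $\alpha_{ab}$. If $f$ vanishes to infinite order at a point, then it vanishes near that point. Indeed, applying $\bar\del^*$ for a Hermitian metric bounds the Laplacian of $f$ locally by a multiple of $|f|+|df|$, so Aronszajn's theorem \cite{A} applies.

\section{Problem statement and coupling forms}\label{problem}

Fix a Poisson structure $P$ and a transverse complex structure $I$. We call $(P,I)$ \emph{generalized complex} if some $(J,H)$ induces it. We want to decide when this happens and to find all such $(J,H)$. Nothing further is assumed about $P$ in this section.

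\subsection{Coupling forms with poles}

A \emph{form on $\cK$} is an alternating, $C^\infty$-multilinear map from $\cK$ to the smooth complex functions; forms on $\cS$ and $\cKb$ are defined likewise. By involutivity, the usual formulas define $d$, $\iota_X$ and $\Lie_X$ on these forms, for $X$ in the module.

We call such a form \emph{ambient} if it is the restriction of a smooth form on $M$. For this it suffices that it be locally the restriction of a smooth tensor, since we may alternate and use a partition of unity. Ambient forms are preserved by $d$, $\iota_X$ and $\Lie_X$. We write $\equiv$ for equality modulo ambient forms.

The leafwise symplectic form is the closed $2$-form on $\cS$ given by
$$\omega(P\alpha,Y)=\alpha(Y).$$

\begin{defn}
A \emph{coupling form} is a $2$-form $\epsilon$ on $\cK$ such that $\Im(\epsilon|_{\cS})=\omega$ and $\iota_X\epsilon$ is ambient for every $X\in\cK$.
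\end{defn}

The following extends the description of regular structures in \cite{G} across the type change locus.

\begin{prop}\label{coupling}
Almost generalized complex structures inducing $(P,I)$ correspond bijectively to coupling forms, by
\begin{equation}\label{L}
\Gamma(L)=\{X+\xi \;:\; X\in\cK,\ \xi|_{\cK}=-\iota_X\epsilon\}.
\end{equation}
A $B$-transform adds $B|_{\cK}$ to $\epsilon$. The structure is $H$-integrable if and only if
\begin{equation}\label{H}
d\epsilon+H|_{\cK}=0.
\end{equation}
\end{prop}

\begin{proof}
Given $J$, put $\epsilon(X,Y)=-\xi(Y)$ for $X+\xi\in\Gamma(L)$ and $Y\in\cK$. This is well defined and skew because $L$ is isotropic, and \eqref{L} holds because $L=L^\perp$. For a real $1$-form $\alpha$, write $J\alpha=-P\alpha+\beta$. Since $J\alpha+i\alpha\in\Gamma(L)$, we have $\iota_{P\alpha}\epsilon=(\beta+i\alpha)|_{\cK}$. Hence $\Im(\epsilon|_{\cS})=\omega$.

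Conversely, let $\epsilon$ be a coupling form and let $\mathcal M$ be the right-hand side of \eqref{L}. This module is isotropic and projects onto $\cK$. Given a real $1$-form $\alpha$, choose $\xi$ extending $\iota_{P\alpha}\epsilon$. Then $\gamma=\alpha-\Im\xi$ vanishes on $\cS$. The form $2iq^*\gamma$ vanishes on $\cK$ by \eqref{pq}, and has imaginary part $\gamma$. Adding it to $\xi$, we may assume that $\Im\xi=\alpha$. Now $l=-P\alpha+\xi$ lies in $\mathcal M$, and $l-\bar l=2i\alpha$.

Thus $\mathcal M+\overline{\mathcal M}$ contains all $1$-forms. It also projects onto $\X_\C$, so it contains every section. The intersection $\mathcal M\cap\overline{\mathcal M}$ is orthogonal to every section, so it is zero. Therefore $\mathcal M$ is a direct summand, and defines an almost generalized complex structure $J$. It induces $P$, since $J\alpha=\frac12(l+\bar l)=-P\alpha+\Re\xi$.

A $B$-transform acts on $L$ by $X+\xi\mapsto X+\xi-\iota_XB$, which gives the second claim. Finally, both $H$-integrability and \eqref{H} can be tested on the dense open set where $P$ has locally constant rank. There $\kappa$ is locally generated by $e^{\tilde\epsilon}\wedge\rho$, where $\tilde\epsilon$ extends $\epsilon$ and $\rho$ is a closed transverse holomorphic volume form. As in \cite[Proposition 3.6]{B}, integrability means $(d\tilde\epsilon+H)\wedge\rho=0$, which is \eqref{H}.
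\end{proof}

\subsection{The polar part}

Since $q\cK\subset\cS_\C$, a form on $\cS$ pulls back by $q$ to a form on $\cK$. Another lift of $I$ gives $q'=q+P\phi$ for some bundle map $\phi$, and
$$\omega(q'X,q'Y)-\omega(qX,qY)=(\phi X)(q'Y)-(\phi Y)(qX).$$
The right-hand side is ambient, so the following depends only on $(P,I)$.

\begin{defn}\label{polar}
The \emph{polar part} of $\omega$ is the class of $q^*\omega$ modulo ambient forms. It is \emph{holomorphic} if $\Lie_X(q^*\omega)\equiv0$ for all $X\in\cK$.
\end{defn}

\begin{lem}\label{telescope}
Let $\tau$ be a $k$-form on $\cK$, with $k\geq1$, such that $\iota_X\tau$ is ambient for all $X\in\cK$. Then $\tau\equiv2i\,q^*\Im(\tau|_{\cS})$. In particular, every coupling form satisfies $\epsilon\equiv2i\,q^*\omega$.
\end{lem}

\begin{proof}
For $X_1,\dots,X_k\in\cK$ we have
$$(\tau-q^*\tau)(X_1,\dots,X_k)=\sum_j\tau(qX_1,\dots,qX_{j-1},pX_j,X_{j+1},\dots,X_k).$$
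Let $e_a$ be a local frame with dual frame $e^a$, and let $\tau_a$ be a smooth form extending $\iota_{pe_a}\tau$. The $j$th term is
$$\pm\sum_a e^a(X_j)\,\tau_a(qX_1,\dots,qX_{j-1},X_{j+1},\dots,X_k),$$
which is the restriction of a tensor. So $\tau\equiv q^*\tau=2i\,q^*\Im(\tau|_{\cS})+q^*\bar\tau$. The last term is defined on all of $\X_\C$, because $\bar\tau$ is a form on $\cKb\supset q\X_\C$. It is therefore ambient.
\end{proof}

\section{Separating holomorphic and antiholomorphic singularities}\label{separation}

To build a coupling form from $2i\,q^*\omega$ we must control the mixed part of $\omega$. This is the pairing
$$c:\cK\times\cKb\to C^\infty(M,\C),\qquad c(X,Y)=\omega(qX,pY).$$
If $qX=P\xi$, then $c(X,\cdot)=p^*\xi$, and there is a similar formula for $c(\cdot,Y)$. So $c$ extends to $\X_\C$ in either variable when the other is fixed. We need to extend it in both variables at once.

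\begin{prop}\label{split}
Suppose that $P$ is locally analytic or almost regular.
\begin{itemize}
\item[(a)] There is a smooth complex bilinear form on $TM$ which agrees with $c$ on $\cS\times\cS$.
\item[(b)] A smooth complex form of positive degree which restricts to zero on $\cS$ is the sum of one which restricts to zero on $\cK$ and one which restricts to zero on $\cKb$.
\end{itemize}
\end{prop}

Both claims are local. We treat the two cases in turn.

\subsection{The locally analytic case}

Let $R=\C[[x_1,\dots,x_m]]$. Call a submodule $U\subset R^a$ \emph{stable} under a derivation $X$ if $(X+Z)U\subset U$ for some matrix $Z$ over $R$. This notion does not depend on the basis of $R^a$. The next lemma is a version for submodules of Zariski's lemma on derivations.

\begin{lem}\label{zariski}
Suppose that $U$ is stable under $X_1,\dots,X_r$, whose values at $0$ are linearly independent. Then, in some basis of $R^a$, $U$ is generated by vectors with entries in $\C[[u_1,\dots,u_{m-r}]]$. Here the $u_i$ vanish at $0$, and their differentials there form a basis of the annihilator of the $X_j(0)$.
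\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. After a formal change of coordinates, $X_1=\del_1$. After a change of basis, found by solving a formal ordinary differential equation, $Z_1=0$.

Submodules of $R^a$ are closed in the adic topology. So for $g\in U$, the vector
$$g|_{x_1=0}=\sum_k\frac{(-x_1)^k}{k!}\,\del_1^kg$$
lies in $U$. Applying this to each $\del_1^kg$, we see that $U$ is generated by the module $U_0=U|_{x_1=0}\subset\C[[x_2,\dots,x_m]]^a$.

For $j\geq2$, the operators $X_j-X_j(x_1)\del_1+Z_j$ preserve $U$ and commute with multiplication by $x_1$. They therefore induce operators preserving $U_0$, whose derivations are independent at $0$. Apply the induction hypothesis to $U_0$.
\end{proof}

\begin{lem}\label{formal}
Let $U\subset R^a$ and $V\subset R^b$ each be stable under a family of derivations. Suppose that the values at $0$ of the two families together span $\C^m$.
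\begin{itemize}
\item[(a)] If a bilinear pairing $U\times V\to R$ extends to the free module in either variable when the other is fixed, then it extends to $R^a\times R^b$.
\item[(b)] A bilinear form on $R^a\times R^b$ vanishing on $U\times V$ is the sum of one vanishing on $U\times R^b$ and one vanishing on $R^a\times V$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{zariski} to maximal subfamilies which are independent at $0$. This gives functions $u$ for $U$ and $v$ for $V$. By the spanning hypothesis, they are part of a single coordinate system $(u,v,w)$. Let the rows of the $k\times a$ matrix $g(u)$ generate $U$, and let the columns of $h(v)$ generate $V$.

Choose a $\C$-linear map $\Lambda:\C[[u]]^k\to\C[[u]]^a$ with $g\Lambda g=g$. Extend it to $R^k$ by applying it to each coefficient of the expansion in $(v,w)$, and to matrices by applying it to each column. Then $g\Lambda g=g$ still holds. Moreover $\Lambda(yh)=(\Lambda y)h$, since $h$ does not involve $u$.

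In (a), the matrix of the pairing on the generators can be written both as $gy'$ and as $yh$. It therefore equals $g\Lambda(gy')=g\Lambda(yh)=g(\Lambda y)h$, and $\Lambda y$ is the required extension.

In (b), we have a matrix $C$ with $gCh=0$. Put $C'=\Lambda(gC)$. Then $g(C-C')=0$ and $C'h=\Lambda(gCh)=0$.
\end{proof}

We now pass from formal to smooth solutions. The module $\cK$ need not be analytic in a chart where $P$ is, so we must write equations whose coefficients involve only $P$.

\begin{proof}[Proof of Proposition \ref{split} for locally analytic $P$]
Work in a chart in which $P$ is analytic. At any point, the Taylor series of the elements of $\cK$ form a submodule of $R^m$, by Borel's theorem. By involutivity it is stable under each of its own elements. The same holds for $\cKb$, and the values of $\cK$ and $\cKb$ together span the complexified tangent space.

(a) Because $c$ extends in each variable separately, it descends to a pairing of Taylor series which satisfies the hypothesis of Lemma \ref{formal}(a). So the linear system
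$$C(P\,dx_i,P\,dx_j)=c(P\,dx_i,P\,dx_j)$$
for a bilinear form $C$ has a formal solution at every point. Its coefficients are analytic, and Theorem \ref{malgrange} gives a smooth solution.

(b) We use induction on the degree $k$ of the given form $\beta$. By \eqref{pq}, $q^*\beta$ vanishes on $\cK$ and $p^*\beta$ vanishes on $\cKb$. It remains to treat $\beta'=\beta-q^*\beta-p^*\beta$, which is zero if $k=1$. For $0<j<k$, define a section of $\wedge^jT^*_\C M\otimes\wedge^{k-j}T^*_\C M$ by
$$\beta_j(X_1,\dots,X_j;Y_1,\dots,Y_{k-j})=\beta(qX_1,\dots,qX_j,pY_1,\dots,pY_{k-j}).$$
Expanding $1=p+q$ in each argument shows that $\beta'$ is the sum of the images of the $\beta_j$ under the wedge product.

Now $\beta_j$ vanishes when all the $X$'s lie in $\cK$ and all the $Y$'s lie in $\cKb$. Apply Lemma \ref{formal}(b) to the formal modules spanned by $j$-fold wedge products from $\cK$ and $(k-j)$-fold wedge products from $\cKb$; Lie derivatives show that these are stable. We conclude that, at every point, the Taylor series of $\beta'$ lies in the ideal generated by the formal forms of degrees $1,\dots,k-1$ which vanish on $\cS$.

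A form $\zeta$ vanishes on $\cS$ when it solves the analytic linear system $\zeta(P\cdot,\dots,P\cdot)=0$. By Oka's coherence theorem, after shrinking the chart, finitely many analytic solutions $\zeta_a$ of degrees $1,\dots,k-1$ generate all germs of analytic solutions in these degrees. By flatness of completion, they also generate the formal solutions at every point. Theorem \ref{malgrange} now gives $\beta'=\sum\zeta_a\wedge\gamma_a$ with smooth $\gamma_a$. Each $\zeta_a$ splits as required by the induction hypothesis, and hence so does $\beta'$.
\end{proof}

\subsection{The almost regular case}

Here we have no analyticity, and the following lemma replaces Theorem \ref{malgrange}.

\begin{lem}\label{division}
Let $f$ be a smooth function on an almost complex manifold, nonzero on a dense set, with $\bar\del f=f\alpha$ for a smooth form $\alpha$. Let $\phi$ be a function on $\{f\neq0\}$. If $f^N\phi$ and $\bar f^N\phi$ both extend smoothly for some $N$, then so does $\phi$.
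\end{lem}

\begin{proof}
\emph{Step 1: reduction to a polynomial.}
Let $x$ be a zero of $f$. By unique continuation, $f$ has a nonzero leading Taylor term at $x$. Choose a tangent vector on which this term is nonzero, and take the corresponding coordinates $(z,t)$ made of holomorphic discs. Then $\del_{\bar z}f=af$ with $a$ smooth. The Cauchy integral gives a smooth local solution of $\del_{\bar z}w=a$. The function $e^{-w}f$ is holomorphic in $z$, and is not identically zero on $t=0$.

The proof of the Weierstrass preparation theorem by contour integrals works with smooth parameters. So, after multiplying $f$ by a smooth unit, we may assume that we are on $\Delta\times O$, with $\Delta$ a closed disc and $O$ a ball, and that $f_t=f(\cdot,t)$ is a monic polynomial whose coefficients are smooth in $t$. We may also assume that all roots of $f_t$ lie in the interior of $\Delta$, and that $f_0$ is a power of $z$.

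\emph{Step 2: each slice $\phi_t$ extends smoothly to $\Delta$.}
Translate a root of $f_t$ to $0$. For some $k$, both $a=z^k\phi_t$ and $b=\bar z^k\phi_t$ are smooth near $0$, and $\bar z^ka=z^kb$. Hence the Taylor series of $a$ is divisible by $z^k$. By Borel's theorem, $a$ is a smooth multiple of $z^k$ plus a flat function, and a flat function is divisible by $z^k$.

\emph{Step 3: an estimate.}
If $Q$ is a monic polynomial of degree $n$ with roots in $\Delta$, then
\begin{equation}\label{estimate}
\|\psi\|_{C^k(\Delta)}\leq C\,\|Q\psi\|_{C^{k+n}(\Delta)}\qquad\text{for all }\psi\in C^\infty(\Delta),
\end{equation}
where $C$ depends only on $k$, $n$ and $\Delta$. By induction it suffices to take $Q=z-\lambda$. The Taylor polynomial of $Q\psi$ of degree $k$ at $\lambda$ is divisible by $z-\lambda$, and the coefficients of the quotient are bounded by $C\|Q\psi\|_{C^k}$. The $j$th derivatives of the remainder are bounded by $C\|Q\psi\|_{C^{k+1}}|z-\lambda|^{k+1-j}$. By the Leibniz rule, the remainder divided by $z-\lambda$ has $C^k$-norm at most $C\|Q\psi\|_{C^{k+1}}$. This proves \eqref{estimate}.

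\emph{Step 4: smoothness in $t$.}
Each $\del_{t_i}\phi$ satisfies the same hypothesis as $\phi$, with $N+1$ in place of $N$. So by Step 2,
$$r_{s,t}=\phi_s-\phi_t-\sum_i(s_i-t_i)(\del_{t_i}\phi)_t$$
is smooth on $\Delta$ for each $s,t\in O$. The product $f_s^Nf_t^{N+1}r_{s,t}$ is jointly smooth in $(z,s,t)$. It vanishes on $s=t$ together with its first derivatives in $s$: this is clear where $f_t(z)\neq0$, and follows elsewhere by continuity. It is therefore $O(|s-t|^2)$ in every $C^k(\Delta)$. By \eqref{estimate}, so is $r_{s,t}$.

Thus $t\mapsto\phi_t\in C^k(\Delta)$ is differentiable, with partial derivatives $t\mapsto(\del_{t_i}\phi)_t$. The same argument applies to these derivatives. The map is therefore smooth for every $k$, and $\phi_t(z)$ is the required extension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split} for almost regular $P$]
By continuity, $A$ preserves $D$ and induces a complex structure on $TM/D$. Let $E\subset T_\C M$ be the preimage of its $-i$-eigenbundle. Then $\cS\subset\Gamma(D)$ and $\cK\subset\Gamma(E)$, with equality on a dense open set. In particular $E$ is involutive, and a smooth form vanishes on $\cS$ or on $\cK$ exactly when it vanishes on $D$ or on $E$, respectively. Claim (b) follows, because $\operatorname{Ann}D_\C=\operatorname{Ann}E\oplus\operatorname{Ann}\bar E$.

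The map $P$ identifies $\Gamma(D^*)$ with $\cS$, and the sequence
$$0\to\cS_\C\to\cK\oplus\cKb\to\X_\C\to0$$
splits. So $\cK$ is a projective module, and is locally free of the same rank as $E$. Choose a local basis $X_1,\dots,X_r$ of $\cK$ and a local frame $\nu$ of $\det E$, and define $f$ by
\begin{equation}\label{det}
X_1\wedge\dots\wedge X_r=f\nu.
\end{equation}
For $X\in\cK$, the operator $\Lie_X$ takes $\nu$ to a multiple of $\nu$, and $f\nu$ to a multiple of $f\nu$. Hence $Xf$ is a multiple of $f$. So $f$ satisfies the hypotheses of Lemma \ref{division} for the almost complex structure of Lemma \ref{acs}. By Cramer's rule, $f\,\Gamma(E)\subset\cK$.

Let $X,Y\in\Gamma(D)$. Then $\phi=c(X,Y)$ is defined where $f\neq0$. Since $fX\in\cK$, we have $q(fX)=P\xi$ for a smooth $\xi$, so $f\phi=\xi(pY)$ extends smoothly. Since $\bar fY\in\cKb$, so does $\bar f\phi$. By Lemma \ref{division}, $c$ defines a smooth bilinear form on $D$. Any extension of it to $TM$ proves (a).
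\end{proof}

\subsection{The almost generalized complex structure}

\begin{cor}\label{real}
Suppose that $P$ is locally analytic or almost regular. Let $\tau$ be a form of positive degree on $\cK$ which is real on $\cS$, and such that $\iota_X\tau$ is ambient for all $X\in\cK$. Then $\tau$ is the restriction of a smooth real form.
\end{cor}

\begin{proof}
By Lemma \ref{telescope}, $\tau=\beta|_{\cK}$ for a smooth complex form $\beta$, and $\Im\beta$ vanishes on $\cS$. By Proposition \ref{split}(b), $\Im\beta=\zeta_1+\bar\zeta_2$ with $\zeta_1$ and $\zeta_2$ vanishing on $\cK$. Taking real parts gives $\Im\beta=\Re(\zeta_1+\zeta_2)$. So $\beta-i(\zeta_1+\zeta_2)$ is real, and it restricts to $\tau$.
\end{proof}

\begin{thm}\label{almost}
If $P$ is locally analytic or almost regular, then $(P,I)$ is induced by an almost generalized complex structure, and any two such structures differ by a $B$-transform.
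\end{thm}

\begin{proof}
For $X,Y\in\cS$, expanding $1=p+q$ gives
$$\omega(X,Y)-2\Re\,\omega(qX,qY)=c(X,Y)-c(Y,X).$$
By Proposition \ref{split}(a), this is the restriction of a smooth $2$-form $b$. The left-hand side is real, so we may take $b$ to be real. Put
$$\epsilon=2i\,q^*\omega+ib|_{\cK}.$$
Then $\Im(\epsilon|_{\cS})=\omega$. If $X\in\cK$ and $qX=P\xi$, then $\iota_Xq^*\omega=(q^*\xi)|_{\cK}$ is ambient. So $\epsilon$ is a coupling form. By Corollary \ref{real}, the difference of two coupling forms is the restriction of a real $2$-form. Now apply Proposition \ref{coupling}.
\end{proof}

\section{Integrability and the obstruction class}\label{integrability}

\subsection{The truncated complex}

\begin{defn}
The \emph{truncated complex} is $\Omega_T^\bullet=\{\beta\in\Omega^\bullet:\beta|_{\cK}=0\}$.
\end{defn}

It consists of real forms, and is closed under $d$ because $\cK$ is involutive. For regular $P$ it is the real truncated complex of \cite{B}.

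\begin{lem}\label{eta}
Suppose that $P$ is locally analytic or almost regular, and let $\epsilon$ be a coupling form. The polar part of $\omega$ is holomorphic if and only if there is a smooth real $3$-form $\eta$ with
\begin{equation}\label{define eta}
\eta|_{\cK}=d\epsilon.
\end{equation}
In that case $d\eta\in\Omega_T^4$, and its class in $H^4(\Omega_T)$ depends only on $(P,I)$.
\end{lem}

\begin{proof}
For $X\in\cK$, Lemma \ref{telescope} gives
$$\iota_Xd\epsilon=\Lie_X\epsilon-d\iota_X\epsilon\equiv2i\,\Lie_X(q^*\omega).$$
If $\eta$ exists, the left-hand side is ambient. Conversely, suppose that it is ambient for all $X$. Since $d\omega=0$, the form $d\epsilon$ is real on $\cS$, and Corollary \ref{real} provides $\eta$.

We have $(d\eta)|_{\cK}=dd\epsilon=0$. For a given $\epsilon$, the form $\eta$ is unique up to $\Omega_T^3$. By Theorem \ref{almost}, any other coupling form is $\epsilon+B|_{\cK}$ with $B$ real. For that one we may use $\eta+dB$, which has the same differential.
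\end{proof}

\begin{defn}
The \emph{obstruction class} is $\Phi(P,I)=[d\eta]\in H^4(\Omega_T)$.
\end{defn}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $P$ be any smooth Poisson structure and let $I$ be a transverse complex structure. Then $(P,I)$ is generalized complex if and only if
\begin{enumerate}
\item $P$ is locally analytic,
\item the polar part of $\omega$ is holomorphic, and
\item the class $\Phi(P,I)\in H^4(\Omega_T)$, which is then defined, vanishes.
\end{enumerate}
If $P$ is almost regular, condition \textup{(1)} may be omitted. When the conditions hold, the generalized complex structures inducing $(P,I)$, taken up to $B$-transform, form an affine space over $H^3(\Omega_T)$.
\end{thm}

\begin{proof}
Suppose that $(J,H)$ induces $(P,I)$. Then (1) holds by Theorem \ref{normal form}. By \eqref{H}, the closed form $\eta=-H$ solves \eqref{define eta} for the coupling form of $J$. Lemma \ref{eta} gives (2) and (3).

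Conversely, let $P$ be locally analytic or almost regular. Theorem \ref{almost} gives an almost generalized complex structure $J$, with coupling form $\epsilon$. Condition (2) gives $\eta$, and condition (3) gives $\theta\in\Omega_T^3$ with $d\theta=d\eta$. Then $H=\theta-\eta$ is real and closed, and satisfies \eqref{H}.

By Theorem \ref{almost}, every solution is a $B$-transform of one with this same $J$. By \eqref{H}, the possible forms $H$ for $J$ make up an affine space over the closed elements of $\Omega_T^3$. The $B$-transforms which fix $J$ are those with $B\in\Omega_T^2$, and they change $H$ by $-dB$. This proves the last claim.
\end{proof}

\begin{rem}
If $P$ is regular, then (1) holds by Darboux's theorem, and (2) holds because every form on $\cK$ is ambient. In the notation of \cite{B}, we may take $\epsilon=i\omega|_K$ and $\eta=-2\Im(d_K\omega)$. Then $d\eta=-2\Im(dd_K\omega)$ is Bailey's obstruction form, and we recover \cite[Theorem 3.8]{B}.
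\end{rem}

\begin{rem}
One need not look for analytic charts in order to apply the theorem. It is enough to try to solve three linear problems in turn, for $\epsilon$, $\eta$ and $\theta$. If all three succeed, then $(P,I)$ is generalized complex by Proposition \ref{coupling}. If $(P,I)$ is generalized complex, then each step succeeds whatever choices were made before it. We do not know whether Proposition \ref{split} holds for every smooth $P$. If it does, then (1) can always be omitted.
\end{rem}

\subsection{Examples}

In the setting of Example \ref{holomorphic}, let $\varpi$ be the leafwise holomorphic symplectic form of $\pi$, extended by zero on $\X^{0,1}$. It is a closed coupling form. If $h$ is a smooth, nowhere zero complex function which is constant on the leaves, then
$$P_h=2i\,(\pi/h-\bar\pi/\bar h)$$
is a Poisson structure with the same module $\cS$. So $I$ is a transverse complex structure for $P_h$, and $h\varpi$ is a coupling form.

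\begin{example}
Let $M=\C P^2\times\Sigma$, where $\Sigma$ is a Riemann surface with local coordinate $u$. Let $\pi$ be a holomorphic Poisson structure on $\C P^2$ vanishing along a cubic curve $C$, and let $\mu$ be the Fubini--Study form. Take smooth functions $h:\Sigma\to\C^*$ and $V:\Sigma\to\R$, with $V$ small enough that
$$P=P_h(1+V\mu P_h)^{-1}$$
is defined. This Poisson structure again has the same $\cS$, and its leafwise form is $\Im(h\varpi)+V\mu$. We claim that \emph{$(P,I)$ is generalized complex if and only if $h$ is holomorphic and $V$ is harmonic.}

The structure $P$ is almost regular, and $\epsilon=h\varpi+iV\mu$ is a coupling form. On $\cK$,
$$d\epsilon=\bar\del h\wedge\varpi+i\,\bar\del V\wedge\mu.$$
Write $\pi=F\del_z\wedge\del_w$ locally. Then $\varpi(F\del_z,F\del_w)=\pm F$, whereas an ambient form would give a multiple of $F^2$. Contracting $d\epsilon$ with $\del_{\bar u}$, we see that (2) holds exactly when $\bar\del h=0$. In that case we may take $\eta=i(\bar\del V-\del V)\wedge\mu$, so that
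$$d\eta=2i\,\del\bar\del V\wedge\mu.$$
The truncated forms are the real forms divisible by $du\wedge d\bar u$. Integration over a projective line commutes with $d$ and annihilates $\Omega_T^3$. It takes $d\eta$ to a nonzero multiple of $\del\bar\del V$, which proves the claim.

Now let $\Sigma$ be compact and connected, $h=1$, and $V$ nonconstant. The obstruction vanishes on $W\times\Sigma$ for every open $W\subset\C P^2$ on which $\mu$ is exact. This includes small balls, and also $\C P^2\setminus C$. So $(P,I)$ is generalized complex near every point and on the whole regular locus, but not on $M$.
\end{example}

\begin{example}
In contrast with the regular case, (3) can fail on every neighbourhood of a point. On $\C^3$ let $Q=z_1^2+z_2^2+z_3^2$, and let
$$\gamma=z_1\,dz_2\wedge dz_3+\text{cyclic},\qquad \pi=\pm(z_1\,\del_2\wedge\del_3+\text{cyclic}),$$
with the sign chosen so that $Q\varpi=\gamma|_{\cK}$. Put $h=1+|Q|^2$. Then $P_h$ is analytic, though not almost regular. The coupling form $\epsilon=h\varpi=\varpi+\bar Q\gamma$ has ambient differential, so (2) holds.

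Suppose that (3) held near $0$. Then $\epsilon$ would satisfy \eqref{H} there for some closed real $H$. Pull back by $(n,s)\mapsto sn$, where $n\in S^2\subset\R^3$ and $s$ ranges over a small disc in $\C^*$ near $0$. This map sends $\del_{\bar s}$ and the vectors tangent to $S^2$ into $\ker dQ$, which is the distribution spanned by $\cK$ away from the origin. The integral of $H$ over $S^2$ is a closed real $1$-form on the disc, so it is exact. By \eqref{H}, the function
$$\int_{S^2}\epsilon=4\pi s\,(1+|s|^4)$$
would then be the sum of a holomorphic function and a real function. But its imaginary part is not harmonic.
\end{example}

\section{The generically symplectic case}\label{generic}

\subsection{Vanishing of the obstructions}

\begin{thm}\label{bijection}
Let $M$ be connected, and let $P$ be a smooth Poisson structure which is nondegenerate at some point. Then every transverse complex structure for $P$ is induced by a generalized complex structure $(J,H)$, which is unique up to $B$-transform.
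\end{thm}

\begin{proof}
Locally, consider the determinants of all $m$-tuples from a finite set of generators of $\cK$. Their common zero set is the set where $P$ is degenerate. By involutivity, the ideal they generate is preserved by $\cK$. By Lemma \ref{acs} and unique continuation, the interior of the degenerate set is closed, and hence empty. So $P$ is almost regular with $D=TM$, and $\Omega_T^\bullet=0$.

By Theorem \ref{main}, it remains to check (2). Let $\epsilon$ be a coupling form, and let $f$ be as in \eqref{det}. Where $f\neq0$ we have $\cS=\X$, so $d\epsilon$ is there an ordinary $3$-form, which is real because $d\omega=0$. For real vector fields $X,Y,Z$, put $\phi=d\epsilon(X,Y,Z)$. Since $f\X_\C\subset\cK$, the function $f^3\phi=d\epsilon(fX,fY,fZ)$ extends smoothly, and so does its conjugate $\bar f^3\phi$. By Lemma \ref{division}, $d\epsilon$ is the restriction of a smooth real form. Lemma \ref{eta} gives (2).
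\end{proof}

In particular, by Theorem \ref{normal form}, the existence of $I$ forces such a $P$ to be locally analytic.

\subsection{Finiteness}

In the present setting, the ambiguity of Example \ref{holomorphic} does not occur.

\begin{thm}\label{finite}
Let $M$ and $P$ be as in Theorem \ref{bijection}. A generalized complex structure with Poisson structure $P$ is determined, up to $B$-transform, by the pointwise complex structures $I_x$. If $M$ is compact, there are only finitely many such structures up to $B$-transform. In particular, only finitely many classes $[H]\in H^3(M,\R)$ occur.
\end{thm}

\begin{proof}
By Theorem \ref{bijection}, it suffices to prove the corresponding statements for transverse complex structures. Fix one, $I$, with local determinant $f$ as in \eqref{det}. Its eigenspaces in $\cN_\C$ are $\cN^{1,0}\cong\X_\C/\cK$ and $\cN^{0,1}\cong\X_\C/\cKb$.

Multiplication by $f$ is zero on $\cN^{1,0}$, and we claim that it is injective on $\cN^{0,1}$. If $fX\in\cKb$, write $X=\sum\phi_j\bar X_j$ where $f\neq0$. Then $f\phi_j$ is smooth by assumption, and $\bar f\phi_j$ is smooth by Cramer's rule. So $X\in\cKb$ by Lemma \ref{division}. Hence $\cN^{1,0}$ is the kernel of $f$, and every endomorphism of $\cN$ commutes with $I$. As $I$ was arbitrary, any two transverse complex structures commute.

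Next we show that each $x$ has a neighbourhood $U$ such that any two structures $I'$ and $I''$ with $I'_x=I''_x$ agree on $U$. This is clear if $f(x)\neq0$. Otherwise, take $U=\Delta\times O$ as in Step 1 of the proof of Lemma \ref{division}. The endomorphism $e=\frac12(1+I'I'')$ is an idempotent commuting with $I$, and it vanishes exactly when $I'=I''$. Over $U$, let $\cK_e$ be the kernel of $\X_\C\to e\cN^{1,0}$. Then $\cK_e+\cK_{1-e}=\X_\C$ and $\cK_e\cap\cK_{1-e}=\cK$. So $\cK_e$ is projective, and hence free of rank $m$. Its determinant $f_e$ divides $f$, and vanishes exactly at the points $y$ where $e_y\neq0$.

On each disc $\Delta\times\{t\}$, the function $f_e$ divides the polynomial $f_t$. Its leading Taylor term at a zero $\lambda$ is therefore a multiple of a positive power of $z-\lambda$, so every zero has positive local degree. The sum of these degrees is the winding number of $f_e$ along $\del\Delta\times\{t\}$, which does not depend on $t$. If $e_x=0$, then $f_e$ has no zero on the disc $t=0$. It then has no zero in $U$, and $e=0$ on $U$.

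This proves the first claim. If $M$ is compact, it also shows that a transverse complex structure is determined by its values at a fixed finite set of points. At each of these points the possible values are mutually commuting complex structures on a finite-dimensional space. They are simultaneously diagonalizable with eigenvalues $\pm i$, so they are finite in number.
\end{proof}

\subsection{A criterion in terms of poles}

Finally, we give a test which does not mention $I$.

\begin{cor}\label{poles}
Let $P$ be a Poisson structure which is nondegenerate on a dense open set, with inverse $\omega$ there. Then $P$ underlies a generalized complex structure if and only if there is a sheaf of ideals $\mathcal D$ of smooth complex functions such that, near each point,
\begin{itemize}
\item $\mathcal D$ is generated by a function $f\not\equiv0$ which is holomorphic in some connected smooth complex chart, and
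\item $\omega=\Im(\beta/f)$ for a smooth complex $2$-form $\beta$.
\end{itemize}
\end{cor}

\begin{proof}
Given a generalized complex structure, let $\mathcal D$ be generated by the determinants \eqref{det}. In the normal form of Theorem \ref{normal form}, it is generated by the determinant of the holomorphic Poisson tensor. The form $\beta=f\epsilon$ is smooth, since $\iota_{fX}\epsilon$ is ambient for every $X$.

Conversely, use a partition of unity to patch the forms $\beta/f$ into a form $\epsilon=B+i\omega$ on the complement of the zero set of $\mathcal D$. There the spinor $e^\epsilon$ defines the generalized complex structure
$$J=\begin{pmatrix}-PB&-P\\ \omega+BPB&BP\end{pmatrix},\qquad H=-dB.$$
The real tensors
$$PB=P\epsilon-i,\quad BP=\epsilon P-i,\quad \omega+BPB=\epsilon P\epsilon-2i\epsilon,\quad dB=d\epsilon$$
become smooth on multiplication by $f^2$, and hence also on multiplication by $\bar f^2$. By Lemma \ref{division}, $J$ and $H$ extend smoothly to $M$. The extension is generalized complex by continuity.
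\end{proof}

\begin{rem}
When $f=z$ is a coordinate and $\omega$ is an elliptic symplectic form for $|z|^2$, the second condition says that the coefficient of $d\log z\wedge d\log\bar z$ vanishes along $z=0$. This is the condition of zero elliptic residue in \cite[Theorem 3.7]{CG}. In Corollary \ref{poles}, the divisor may have arbitrary singularities and multiplicities.
\end{rem}

\end{document}
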